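\documentclass[12pt, reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Lemma}[Proposition]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Vir}{\mathfrak{Vir}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Id}{\mathrm{Id}}

\numberwithin{equation}{section}

\begin{document}

\title[Kac modules as free modules]{A short proof of fusion and rigidity for Virasoro Kac modules at $(p,q)$-central charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cO$ be the braided tensor category of $C_1$-cofinite Virasoro modules at central charge $1-\frac{6(p-q)^2}{pq}$, with $p,q\geq 2$ coprime. McRae and Sopin proved that the Kac modules $\cK_{r,s}$ with $r\leq p$ and $s\leq q$ are rigid and self-dual in $\cO$, that $\cK_{r,1}\boxtimes\cK_{1,s}\cong\cK_{r,s}$, and that $\cK_{1,2}\boxtimes\cK_{r,s}$ is an extension of $\cK_{r,s+1}$ by $\cK_{r,s-1}$, logarithmic if $q\mid s$ and split otherwise. We give a short proof of these results, uniform in $p,q,r,s$. It rests on two facts: $\cK_{r,s}$ is free of rank $rs$ over the enveloping algebra of $\mathrm{span}\{L_{-n}\mid n\geq 2\}$, and fusion preserves freeness and multiplies ranks. No hypergeometric functions or composition series diagrams are used.
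\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Virasoro algebra $\Vir$ at central charge $c_{p,q}=1-\frac{6(p-q)^2}{pq}$, for coprime integers $p,q\geq 2$, governs two families of conformal field theories. The rational minimal models \cite{BPZ} are built from finitely many simple modules. The logarithmic minimal models \cite{PRZ}, which include critical percolation, also need reducible indecomposable modules, and on some of these $L_0$ has Jordan blocks. Guided by lattice models, Morin-Duchesne, Rasmussen, and Ridout \cite{MRR} singled out certain submodules $\cK_{r,s}$ of Feigin--Fuchs modules, called Kac modules, and conjectured fusion rules for them.

These conjectures became precise statements when Creutzig, Jiang, Orosz Hunziker, Ridout, and Yang \cite{CJORY} showed that the tensor category theory of \cite{HLZ} applies to the category $\cO=\cO_{c_{p,q}}$ of $C_1$-cofinite modules for the universal Virasoro vertex operator algebra. McRae and Sopin then obtained the following result \cite[Theorem 1.1]{MS}, of which this paper gives a new proof. We set $\cK_{r,0}=\cK_{0,s}=0$.

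\begin{Theorem}\label{thm:main}
Let $r,s\in\ZZ_{\geq 1}$.
\begin{enumerate}
\item (Theorem \ref{thm:Krs_rigid}) The object $\cK_{r,s}$ of $\cO$ is rigid and self-dual whenever $r\leq p$ and $s\leq q$.
\item (Theorems \ref{thm:sequences} and \ref{thm:log}) There are exact sequences
\begin{gather*}
0\longrightarrow\cK_{r,s-1}\longrightarrow\cK_{1,2}\boxtimes\cK_{r,s}\longrightarrow\cK_{r,s+1}\longrightarrow 0,\\
0\longrightarrow\cK_{r-1,s}\longrightarrow\cK_{2,1}\boxtimes\cK_{r,s}\longrightarrow\cK_{r+1,s}\longrightarrow 0.
\end{gather*}
The first splits if $q\nmid s$; if $q\mid s$, it does not split and its middle term is logarithmic. The same holds for the second, with $p$ and $r$ in place of $q$ and $s$.
\item (Theorem \ref{thm:product}) $\cK_{r,1}\boxtimes\cK_{1,s}\cong\cK_{r,s}$.
\end{enumerate}
\end{Theorem}

Later work, such as \cite{MY, Xu}, takes results of \cite{MS} as input, and we know of no other proof of the theorem. The original proof constructs intertwining operators among Verma modules by a recursion. It proves rigidity of $\cK_{1,2}$ from hypergeometric connection formulas, with a separate calculation for $q=2$. It then derives (2), and finally (3), by going through the composition series of Feigin--Fuchs and Kac modules case by case. Two general rigidity theorems have appeared since. That of Etingof and Penneys \cite{EP} concerns non-negligible objects, so it could replace the hypergeometric calculation for $q\geq 3$, but not for $q=2$. That of McRae \cite{Mc} allows negligible objects but needs a simple unit object, which $\cO$ does not have. Neither addresses the fusion rules.

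Our proof avoids these calculations and case distinctions. Call a module \emph{free} if it is free over the enveloping algebra of $\fn=\mathrm{span}\{L_{-n}\mid n\geq 2\}$. There are three main steps.
\begin{itemize}
\item The fusion product of free modules is free, and ranks multiply (Theorem \ref{thm:free}).
\item The Heisenberg intertwining operator maps $\cK_{r,1}\boxtimes\cK_{1,s}$ onto the first $rs$ weight spaces of the Feigin--Fuchs module. A dimension count then proves (3), and shows that $\cK_{r,s}$ is free of rank $rs$ (Theorem \ref{thm:product}).
\item The kernel of $\cK_{1,2}\boxtimes\cK_{1,2}\to\cK_{1,3}$ is therefore free of rank $4-3=1$, which forces it to be the unit object. This gives a coevaluation. The braiding gives an evaluation, and naturality of the braiding shows that they are compatible (Theorem \ref{thm:rigid}).
\end{itemize}
Since (3) comes first, part (2) reduces to the case $r=1$. The results we quote are the existence and basic properties of the tensor category $\cO$, the standard Heisenberg intertwining operators, and the fact that a singular vector of degree $n$ in a Verma module involves $L_{-1}^n$. No result of \cite{MS} is assumed.

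Several of the ideas have earlier sources. Theorem \ref{thm:free} is a Virasoro version of Kazhdan and Lusztig's theorem that fusion preserves Weyl filtrations, and its proof follows their construction of the tensor product \cite{KL}. The upper bound on ranks is due to Nahm \cite{Na} and Miyamoto \cite{Mi}. That the braiding can force rigidity is the idea of \cite{EP}; our version uses a relation shaped like Kauffman's skein relation \cite{Ka}. From \cite{MS} we keep the restriction of Heisenberg intertwining operators to Kac modules, the use of lowest weights and cofinite dimensions as constraints, the construction of $\cK_{1,s-1}\to\cK_{1,2}\boxtimes\cK_{1,s}$ by duality, and the monodromy argument for Theorem \ref{thm:log}.

Section \ref{sec:Vir} introduces free modules and Kac modules. Sections \ref{sec:free}, \ref{sec:Heis}, and \ref{sec:rigid} carry out the three steps above, and Section \ref{sec:main} completes the proof of Theorem \ref{thm:main}. Section \ref{sec:conclusion} has some closing comments.

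\section{Modules for the Virasoro algebra}\label{sec:Vir}

Throughout, $t=q/p$ and $c=c_{p,q}=13-6t-6t^{-1}$. Note that $t>0$ and $t\notin\ZZ$.

\subsection{Free modules and cofinite dimension}

By a \emph{module} we mean a $\Vir$-module $W$ of central charge $c$ which is the direct sum of finite-dimensional generalized $L_0$-eigenspaces $W_{[h]}$, with weights $h$ in a finite union of sets $h_0+\ZZ_{\geq 0}$. It is \emph{logarithmic} if $L_0$ is not diagonalizable. We write $W'=\bigoplus_h W_{[h]}^*$ and $\overline{W}=\prod_h W_{[h]}$. Every module is a module for the universal Virasoro vertex operator algebra $V$, the quotient of the Verma module of weight $0$ by the relation $L_{-1}\mathbf{1}=0$ \cite{FZ}.

For $\rho,\sigma\in\CC$, put
\[
h_{\rho,\sigma}=\frac{(\rho t-\sigma)^2-(t-1)^2}{4t}.
\]
Then
\begin{equation}\label{eqn:weights}
h_{\rho,\sigma}+\rho\sigma=h_{-\rho,\sigma},\qquad h_{\rho,\sigma+1}-h_{\rho,\sigma-1}=\sigma/t-\rho.
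\end{equation}
In particular, for $s\in\ZZ_{\geq 1}$ the number $h_{1,s-1}-h_{1,s+1}=1-s/t$ is non-zero and less than $1$, so
\begin{equation}\label{eqn:not_a_weight}
h_{1,s-1}\notin h_{1,s+1}+\ZZ_{\geq 0}.
\end{equation}

Let $\Vir_-$ and $\fn$ be the spans of the $L_{-n}$ with $n\geq 1$ and $n\geq 2$, respectively. Grade $U=U(\fn)=\bigoplus_k U_k$ by $\deg L_{-n}=n$. For a module $W$, set
\[
\Phi(W)=W/\fn W,\qquad d(W)=\dim\Phi(W).
\]
The space $\Phi(W)$ is graded by weights, and $L_{-1}$ acts on it. The subspace $\fn W$ is the usual $C_1(W)$, so $W$ is $C_1$-cofinite exactly when $d(W)<\infty$. We call $W$ \emph{free} if it has a $U$-basis of homogeneous vectors; its rank is then $d(W)$. For example, $V$ is free of rank $1$.

\begin{Lemma}\label{lem:Nakayama}
Let $W$ be a module.
\begin{enumerate}
\item Homogeneous lifts of a basis of $\Phi(W)$ generate $W$ over $U$. They form a $U$-basis if $W$ is free.
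\item If $0\to N\to W\to P\to 0$ is exact and $P$ is free, then $d(W)=d(N)+d(P)$, and $N$ is free if $W$ is. In particular, $N=0$ if $d(W)\leq d(P)<\infty$.
\item If $W$ is free of rank $1$, then $W\cong V$.
\end{enumerate}
\end{Lemma}
\begin{proof}
In (1), generation follows by induction on the weight, and the second claim by comparing dimensions of weight spaces. In (2), the sequence splits as graded $U$-modules, so $\Phi(W)\cong\Phi(N)\oplus\Phi(P)$ and (1) applies. In (3), let $w$ be a basis vector, of weight $h$. Then $h$ is the lowest weight and $W_{[h+1]}=0$, so $L_{\pm 1}w=L_2w=0$ and $L_0w=\frac12[L_1,L_{-1}]w=0$. Thus $W$ is a quotient of $V$, and (2) applies.
\end{proof}

We also quote the following classical fact; see \cite[Theorem 3.1]{As}, where it is attributed to Fuchs.

\begin{Lemma}\label{lem:Fuchs}
In a Verma module with generator $v$, a non-zero singular vector of degree $n$ is congruent modulo $\fn\, U(\Vir_-)v$ to a non-zero multiple of $L_{-1}^nv$.
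\end{Lemma}

\subsection{Feigin--Fuchs and Kac modules}

For $\lambda\in\CC$, let $\cF_\lambda=\CC[a_{-1},a_{-2},\ldots]v_\lambda$, with $a_0=\lambda$ and $a_n=n\,\partial/\partial a_{-n}$ for $n>0$. Let $\cF_\lambda(n)$ be the part of degree $n$, where $\deg a_{-m}=m$. The operators
\[
L_n=\frac12\sum_{j\in\ZZ}:a_ja_{n-j}:-\frac{n+1}{2}\,Q\,a_n,\qquad Q=\sqrt{2t}-\sqrt{2/t},
\]
make $\cF_\lambda$ a module, the \emph{Feigin--Fuchs module} \cite{FF}. On $\cF_\lambda(n)$, $L_0$ acts by $\frac12\lambda(\lambda-Q)+n$. For $r,s\in\ZZ$, put
\[
\lambda_{r,s}=(1-r)\sqrt{t/2}-(1-s)/\sqrt{2t},\qquad \cF_{r,s}=\cF_{\lambda_{r,s}},\qquad v_{r,s}=v_{\lambda_{r,s}}.
\]
Then $v_{r,s}$ has weight $h_{r,s}$, and $\cF_{r+p,s+q}=\cF_{r,s}$. For $r,s\geq 1$, the \emph{Kac module} $\cK_{r,s}$ is the submodule of $\cF_{r,s}$ generated by the spaces $\cF_{r,s}(n)$ with $n<rs$ \cite{MRR}.

Interchanging $p$ and $q$ and replacing $a_n$ by $-a_n$ preserves $c$ and turns $\cK_{r,s}$ into $\cK_{s,r}$. So each statement below has a mirror image, which we use freely.

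We abbreviate $X=\cK_{1,2}$. Since $L_{-1}v_{1,2}=\lambda_{1,2}a_{-1}v_{1,2}\neq 0$, the vector $v_{1,2}$ generates $X$. It satisfies
\begin{equation}\label{eqn:null}
tL_{-1}^2v_{1,2}=L_{-2}v_{1,2},
\end{equation}
as both sides equal $\big(\frac12a_{-1}^2+\sqrt{t/2}\,a_{-2}\big)v_{1,2}$.

The next lemma is a semicontinuity argument; a similar one is used for singlet algebras in \cite{CMR}.

\begin{Lemma}\label{lem:lower}
For all $\lambda\in\CC$ and $n\geq 0$, the degree $n$ part of $\Phi(\cF_\lambda)$ is non-zero.
\end{Lemma}
\begin{proof}
Identify all the $\cF_\lambda$ with one polynomial ring. For $m\geq 1$, $L_{-m}$ is $\lambda a_{-m}$ plus an operator independent of $\lambda$. So for large $\lambda$, the PBW monomials in $U(\Vir_-)$ of degree at most $n$, applied to $v_\lambda$, give a basis of $\bigoplus_{k\leq n}\cF_\lambda(k)$. For such $\lambda$, the map
\[
\sum_{m\geq 2} L_{-m}:\ \bigoplus_{m\geq 2}\cF_\lambda(n-m)\longrightarrow\cF_\lambda(n)
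\]
misses $L_{-1}^nv_\lambda$. Surjectivity of this map is a Zariski open condition on $\lambda$, so it fails for every $\lambda$.
\end{proof}

\section{Intertwining operators and tensor products of free modules}\label{sec:free}

\subsection{The tensor category \texorpdfstring{$\cO$}{O}}

We use intertwining operators in the sense of \cite{HLZ}, so logarithms are allowed. An intertwining operator $\cY$ of type $\binom{W_3}{W_1\,W_2}$ satisfies $\cY(L_{-1}w,z)=\frac{d}{dz}\cY(w,z)$ and
\begin{align}
[L_n,\cY(w,z)]&=\sum_{j\geq 0}\binom{n+1}{j}z^{n+1-j}\cY(L_{j-1}w,z),\label{eqn:comm}\\
\cY(L_{n}w,z)&=\sum_{j\geq 0}(-1)^j\binom{n+1}{j}\Big(z^jL_{n-j}\cY(w,z)+(-1)^nz^{n+1-j}\cY(w,z)L_{j-1}\Big).\label{eqn:iter}
\end{align}
It is \emph{surjective} if the coefficients of the series $\cY(w_1,z)w_2$ span $W_3$.

Let $\cO$ be the category of modules with $d(W)<\infty$. By \cite{CJORY}, it is an abelian category whose objects have finite length, and it is a braided tensor category with unit $V$ as in \cite{HLZ}. We need the following features of this structure. There is a surjective intertwining operator of type $\binom{W_1\boxtimes W_2}{W_1\,W_2}$, through which each intertwining operator of type $\binom{W_3}{W_1\,W_2}$ with $W_3\in\cO$ factors uniquely. The functor $\boxtimes$ is right exact \cite[Part III, Proposition 4.26]{HLZ}. Finally, the braiding $\cR$ and the twist $\theta=e^{2\pi iL_0}$ satisfy
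\begin{equation}\label{eqn:balancing}
\theta_{W_1\boxtimes W_2}=\cR_{W_2,W_1}\circ\cR_{W_1,W_2}\circ(\theta_{W_1}\boxtimes\theta_{W_2}).
\end{equation}
We omit unit and associativity isomorphisms from formulas.

Let $\fg=\CC[x,x^{-1},(x-1)^{-1}]$. If $\xi\in\fg$ has Laurent expansion $\sum_n\xi_nx^{n+1}$ at $0$, put $T_0(\xi)=\sum_n\xi_nL_n$. Define $T_1(\xi)$ in the same way from the expansion in powers of $x-1$, and $T_\infty(\xi)$ from the expansion in powers of $x$ at $\infty$. The operators $T_0(\xi)$ and $T_1(\xi)$ act on any module $W$, and $T_\infty(\xi)$ acts on $\overline{W}$. On $W_1\otimes W_2$, put
\[
\Delta(\xi)=T_1(\xi)\otimes 1+1\otimes T_0(\xi).
\]
The following description of intertwining operators is well known.

\begin{Lemma}\label{lem:Ward}
Setting $z=1$ is a bijection from intertwining operators of type $\binom{W_3}{W_1\,W_2}$ to linear maps $I:W_1\otimes W_2\to\overline{W_3}$ such that
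\begin{equation}\label{eqn:Ward}
T_\infty(\xi)\circ I=I\circ\Delta(\xi)\qquad\text{for all }\xi\in\fg.
\end{equation}
Its inverse is given by $\cY(w_1,z)w_2=z^{L_0}I(z^{-L_0}w_1\otimes z^{-L_0}w_2)$.
\end{Lemma}
\begin{proof}
By \cite[Part III, Proposition 4.8]{HLZ}, this holds with \eqref{eqn:Ward} replaced by the Jacobi identity for all $v\in V$. That identity says that for $w'\in W_3'$, the three matrix coefficients of $Y(v,y)I(w_1\otimes w_2)$, $I(Y(v,y-1)w_1\otimes w_2)$, and $I(w_1\otimes Y(v,y)w_2)$ against $w'$ are the expansions at $y=\infty,1,0$ of a single function $G_v(w',w_1,w_2)\in\CC[y,y^{-1},(y-1)^{-1}]$. For $v=L_{-2}\mathbf{1}$ it is equivalent to \eqref{eqn:Ward}.

Conversely, assume \eqref{eqn:Ward}, and suppose $G_v$ exists. Then $\frac{d}{dy}G_v$ serves for $L_{-1}v$, and the finite sum
\[
\sum_{k\geq 0}\Big(y^kG_v(L_{k+2}w',w_1,w_2)+\frac{G_v(w',L_{k-1}w_1,w_2)}{(y-1)^{k+1}}+\frac{G_v(w',w_1,L_{k-1}w_2)}{y^{k+1}}\Big)
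\]
serves for $L_{-2}v$. Indeed, at each of the three points, one of the three terms gives half of the normally ordered product defining $Y(L_{-2}v,\cdot)$. Applying \eqref{eqn:Ward} to the expansion of $(x-y)^{-1}$ in $y$ at that point turns the other two terms into the other half. Since $L_{-1}$ and $L_{-2}$ generate $V$ from $\mathbf{1}$, we are done.
\end{proof}

\subsection{Tensor products of free modules}

Part (1) of the next theorem is the bound of \cite{Na, Mi}. For part (2), we adapt the construction of \cite{KL}.

\begin{Theorem}\label{thm:free}
Let $W_1,W_2\in\cO$.
\begin{enumerate}
\item If there is a surjective intertwining operator of type $\binom{W_3}{W_1\,W_2}$, then $d(W_3)\leq d(W_1)d(W_2)$.
\item If $W_1$ and $W_2$ are free, then $W_1\boxtimes W_2$ is free of rank $d(W_1)d(W_2)$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Let $M=W_1\otimes W_2$. For $k\in\ZZ$, let $\fg_k$ consist of the $\xi\in\fg$ that are $O(x^{1-k})$ at $\infty$. By the Virasoro relations and the residue theorem,
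\begin{equation}\label{eqn:bracket}
[\Delta(\xi),\Delta(\eta)]=\Delta(\xi'\eta-\xi\eta')+\tfrac{c}{12}\,\gamma(\xi,\eta),
\end{equation}
where $\gamma(\xi,\eta)$ is the coefficient of $x^{-1}$ in the expansion of $\xi'''\eta$ at $\infty$. If $\xi\in\fg_k$ and $\eta\in\fg_l$, then $\xi'\eta-\xi\eta'\in\fg_{k+l}$, and $\gamma(\xi,\eta)=0$ when $k+l>0$. So $\fg_2$ is a Lie algebra acting on $M$. It has basis $(x-1)^{1-n}$, $x^{1-n}$ for $n\geq 2$, and it contains $\fn$ via $L_{-n}\mapsto x^{1-n}$.

Choose graded complements $S_j$ to $\fn W_j$ in $W_j$, and let $S=S_1\otimes S_2$. Filter $M$ by the real part of the total weight. Up to terms that raise the weight by at most $1$, the operators $\Delta((x-1)^{1-n})$ and $\Delta(x^{1-n})$ are $L_{-n}\otimes 1$ and $1\otimes L_{-n}$. By the PBW theorem and Lemma \ref{lem:Nakayama}(1), the action map
\begin{equation}\label{eqn:action}
U(\fg_2)\otimes S\longrightarrow M
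\end{equation}
is therefore surjective, and it is bijective if $W_1$ and $W_2$ are free.

(1) Let $I$ correspond to the given intertwining operator $\cY$. The $f\in W_3'$ with $f\circ I=0$ form an $L_0$-stable space by \eqref{eqn:Ward}. They thus annihilate the image of $\cY$, and so they are $0$. If $f\in W_3'$ vanishes on $\fn W_3$, then $f\circ I$ vanishes on $\Delta(\fg_2)M$, so it is determined by its restriction to $S$. Hence $d(W_3)\leq\dim S$.

(2) For $k\in\ZZ$, let $M_k$ be the span of the vectors
\[
\Delta(\xi_1)\cdots\Delta(\xi_j)m,\qquad j\geq 0,\quad m\in M,\quad \xi_i\in\fg_{k_i},\quad k_i\geq 2,\quad k_1+\cdots+k_j\geq k.
\]
Thus $M_k=M$ for $k\leq 0$. Commuting an operator to the right with \eqref{eqn:bracket}, and using induction on $j$, we get
\[
\Delta(x)M_k\subseteq M_k,\qquad \Delta(\fg_l)M_k\subseteq M_{k+l-1}\quad(l\in\ZZ).
\]
(A scalar term appears on passing $\Delta(\xi_1)$ only if $l+k_1\leq 0$, and then $M_{k-k_1}\subseteq M_{k+l}$.) So every $\Delta(\xi)$ extends to $\widehat{M}=\varprojlim M/M_k$, and the operators $L_n=\Delta(x^{n+1})$ define an action of $\Vir$ on $\widehat{M}$ at central charge $c$. Because $\Delta(\fg_k)M\subseteq M_k$ for $k\geq 2$, we have $\Delta(\xi)=T_\infty(\xi)$ on $\widehat{M}$.

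For $k\geq 2$, the inclusion $\fn\subseteq\fg_2$ induces an isomorphism $\fn/(\fn\cap\fg_k)\cong\fg_2/\fg_k$ of filtered Lie algebras. Since \eqref{eqn:action} is bijective, it follows that $M/M_1\cong S$, and that the action of $U$ gives isomorphisms
\begin{equation}\label{eqn:graded}
U_k\otimes(M/M_1)\cong M_k/M_{k+1}\qquad(k\geq 0).
\end{equation}
The eigenvalues of $L_0$ on $M_k/M_{k+1}$ are those on $M/M_1$, shifted by $k$. So each eigenvalue occurs for only finitely many $k$, and $\widehat{M}$ is the product of its finite-dimensional generalized eigenspaces. Their direct sum $W$ is a module with $\overline{W}=\widehat{M}$. By \eqref{eqn:graded}, homogeneous lifts of a basis of $M/M_1$ form a $U$-basis of $W$. Thus $W$ is free of rank $d(W_1)d(W_2)$.

The natural map $M\to\overline{W}$ satisfies \eqref{eqn:Ward}, and it maps onto every $M/M_k$. It therefore induces a surjection $W_1\boxtimes W_2\to W$. This is an isomorphism by (1) and Lemma \ref{lem:Nakayama}(2).
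\end{proof}

\begin{Corollary}\label{cor:exact}
If $0\to A\to B\to C\to 0$ is an exact sequence of free modules in $\cO$, then it stays exact after tensoring, on either side, with a free module $W\in\cO$.
\end{Corollary}
\begin{proof}
By right exactness, $W\boxtimes A$ maps onto the kernel of the surjection $W\boxtimes B\to W\boxtimes C$. By Theorem \ref{thm:free} and Lemma \ref{lem:Nakayama}(2), both $W\boxtimes A$ and this kernel are free of rank $d(W)d(A)$, so the map is an isomorphism. The other side follows by braiding.
\end{proof}

\section{Intertwining operators involving Kac modules}\label{sec:Heis}

\subsection{Singular functionals}

Call $f\in W'$ \emph{singular} if it vanishes on $\Vir_-W$. The following lemma is the familiar constraint \cite{BPZ} imposed by \eqref{eqn:null}.

\begin{Lemma}\label{lem:indicial}
Let $\cY$ be an intertwining operator of type $\binom{W_3}{X\,W_2}$.
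\begin{enumerate}
\item Let $f\in W_3'$ be singular of weight $h$, and write $\phi_u(z)=\langle f,\cY(v_{1,2},z)u\rangle$. Suppose $L_0u=h'u$, $\phi_u\neq 0$, and $\phi_{L_nu}=0$ for all $n>0$. If one of $h,h'$ equals $h_{\rho,\sigma}$, then the other is $h_{\rho,\sigma-1}$ or $h_{\rho,\sigma+1}$.
\item Suppose $\cY$ is surjective and $W_2$ is a highest-weight module of weight $h_{1,s}$, where $s\in\ZZ_{\geq 1}$. Then $W_3$ is generated over $U(\Vir_-)$ by two vectors, possibly zero, of weights $h_{1,s-1}$ and $h_{1,s+1}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) By \eqref{eqn:comm}, $\phi_{L_{-1}u}=-\phi_u'$. So \eqref{eqn:null} and \eqref{eqn:iter} give the Euler equation
\begin{equation}\label{eqn:Euler}
tz^2\phi_u''+z\phi_u'-h'\phi_u=0.
\end{equation}
If we write $h'=h_{\rho,\sigma}$, its exponents are
\begin{equation}\label{eqn:exponents}
\frac{t-1\mp(\rho t-\sigma)}{2t}=h_{\rho,\sigma\pm 1}-h_{\rho,\sigma}-h_{1,2}.
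\end{equation}
Since $\phi_u\in z^{h-h'-h_{1,2}}\CC[\log z]$, we get $h=h_{\rho,\sigma\pm 1}$. This relation between $h$ and $h'$ is symmetric, because $h_{\rho,\sigma}$ determines $\rho t-\sigma$ up to sign.

(2) Let $u$ be the highest-weight generator of $W_2$, and let $f$ be singular. If $\phi_u=0$, then $f$ annihilates $\cY(v_{1,2},z)W_2$ by \eqref{eqn:comm}, and then $\cY(X,z)W_2$ by \eqref{eqn:iter}, so $f=0$. Thus $f\mapsto\phi_u$ embeds the singular functionals in the solution space of \eqref{eqn:Euler}. The two exponents are distinct by \eqref{eqn:not_a_weight}. Hence $W_3/\Vir_-W_3$ has dimension at most $1$ in each of the weights $h_{1,s\pm 1}$ and vanishes in all others. The claim follows by induction on the weight.
\end{proof}

\subsection{Heisenberg intertwining operators}

For $\lambda,\mu\in\CC$, there is a standard intertwining operator of type $\binom{\cF_{\lambda+\mu}}{\cF_\lambda\,\cF_\mu}$ \cite{DL}, denoted by $\cY$ from now on. Identifying all Fock spaces with one polynomial ring, we have
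\begin{equation}\label{eqn:vertex}
\cY(v_\lambda,z)=z^{\lambda\mu}E^-(z)E^+(z),\qquad E^\pm(z)=\exp\Big(\mp\lambda\sum_{n\geq 1}\frac{a_{\pm n}}{n}z^{\mp n}\Big).
\end{equation}
In particular $\cY(v_\lambda,z)u\neq 0$ for $u\neq 0$. Also $\cY(w,z)v_0=e^{zL_{-1}}w$. Moreover, for $w_1\in\cF_\lambda$, $w_2\in\cF_\mu$, and large $N$, the series
\[
(z_1-z_2)^Nz_1^{-\lambda\mu}(1-z_2/z_1)^{-\lambda\mu}\,\cY(w_1,z_1)\cY(w_2,z_2)
\]
is unchanged when $(w_1,z_1)$ and $(w_2,z_2)$ are swapped, apart from the sign $(-1)^N$. This is the generalized commutativity of \cite{DL}.

For submodules $A\subseteq\cF_\lambda$ and $B\subseteq\cF_\mu$, let $A\cdot B\subseteq\cF_{\lambda+\mu}$ be the submodule spanned by the coefficients of $\cY(A,z)B$. By generalized commutativity, a functional annihilates $\cY(w_1,z_1)\cY(w_2,z_2)w_3$ exactly when it annihilates $\cY(w_2,z_2)\cY(w_1,z_1)w_3$. Hence
\begin{equation}\label{eqn:commute}
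A\cdot(B\cdot C)=B\cdot(A\cdot C).
\end{equation}

The next proposition is what lets us dispense with the submodule structure of $\cF_{r,s}$. The point is to label weights by real numbers rather than integers.

\begin{Proposition}\label{prop:descent}
For all $r,s\geq 1$, we have $X\cdot\cK_{r,s}\supseteq\cK_{r,s+1}$.
\end{Proposition}
\begin{proof}
Suppose not, and let $n$ be the least degree in which $X\cdot\cK_{r,s}$ is smaller than $\cF_{r,s+1}$. Then $n<r(s+1)$, and $n>0$ by \eqref{eqn:vertex}. Choose a non-zero functional $f$ of degree $n$ that vanishes on $X\cdot\cK_{r,s}$. It is singular by minimality of $n$. By continuity, there is a real number $k<0$ such that
\[
\rho=r+kp>0,\qquad\sigma=s+1+kq>0,\qquad\rho\sigma=n.
\]
Then $h_{r,s}=h_{\rho,\sigma-1}$, and $f$ has weight $h_{\rho,\sigma}+\rho\sigma=h_{-\rho,\sigma}$.

Choose $u\in\cF_{r,s}(m)$ with $\langle f,\cY(v_{1,2},z)u\rangle\neq 0$ and $m$ minimal. Such a vector exists and $m\leq n$, because $E^+(z)$ is an automorphism of $\bigoplus_{j\leq n}\cF_{r,s}(j)[z,z^{-1}]$, while $f\circ E^-(z)$ agrees with $f$ in degree $n$. Lemma \ref{lem:indicial}(1) gives $h_{\rho,\sigma-1}+m=h_{-\rho,\sigma\pm 1}$. By \eqref{eqn:weights}, this means
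\[
m=\rho\sigma+\sigma/t\qquad\text{or}\qquad m=\rho(\sigma-1).
\]
The first value exceeds $n$. So $m=\rho(\sigma-1)<rs$, and therefore $u\in\cK_{r,s}$. This contradicts the choice of $f$.
\end{proof}

\begin{Proposition}\label{prop:row}
For $s\geq 1$, the module $\cK_{1,s}$ is generated by $v_{1,s}$, we have $X\cdot\cK_{1,s}=\cK_{1,s+1}$, and $d(\cK_{1,s})\leq s$.
\end{Proposition}
\begin{proof}
By definition $v_{1,1}$ generates $\cK_{1,1}$. Suppose $v_{1,s}$ generates $\cK_{1,s}$. By \eqref{eqn:not_a_weight}, $h_{1,s-1}$ is not a weight of $\cF_{1,s+1}$, so $v_{1,s+1}$ generates $X\cdot\cK_{1,s}$ by Lemma \ref{lem:indicial}(2). Thus $X\cdot\cK_{1,s}\subseteq\cK_{1,s+1}$, and Proposition \ref{prop:descent} gives equality. This proves the first two claims by induction.

For the third we use the simplest screening operator \cite{TK}. The vector $v_{-1,1}$ has weight $1$, and $\lambda_{-1,1}\lambda_{1,s}=s-1$. So by \eqref{eqn:comm}, $\mathrm{Res}_z\,\cY(v_{-1,1},z)$ is a homomorphism $\cF_{1,s}\to\cF_{-1,s}$. By \eqref{eqn:vertex}, it kills $v_{1,s}$ and sends $a_{-s}v_{1,s}$ to $-\sqrt{2t}\,v_{-1,s}$. Hence $a_{-s}v_{1,s}\notin\cK_{1,s}$.

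Now the Verma module of weight $h_{1,s}$ maps onto $\cK_{1,s}$ and has the same graded dimension as $\cF_{1,s}$. So this map is injective in degrees less than $s$ but not in degree $s$, and its kernel contains a singular vector of degree $s$. By Lemma \ref{lem:Fuchs}, $L_{-1}^sv_{1,s}$ vanishes in $\Phi(\cK_{1,s})$. Since the vectors $L_{-1}^jv_{1,s}$ span $\Phi(\cK_{1,s})$, we get $d(\cK_{1,s})\leq s$.
\end{proof}

\subsection{The tensor product \texorpdfstring{$\cK_{r,1}\boxtimes\cK_{1,s}$}{of K(r,1) and K(1,s)}}

We can now prove Theorem \ref{thm:main}(3).

\begin{Theorem}\label{thm:product}
For all $r,s\geq 1$, we have $\cK_{r,1}\boxtimes\cK_{1,s}\cong\cK_{r,s}$. Moreover, $\cK_{r,s}$ is free, with one basis vector in each of the degrees $0,1,\ldots,rs-1$.
\end{Theorem}
\begin{proof}
We first show that $\cK_{r,1}\cdot\cK_{1,s}\supseteq\cK_{r,s}$. This holds for $s=1$ because $\cY(w,z)v_0=e^{zL_{-1}}w$. If it holds for $s$, then by \eqref{eqn:commute} and the two preceding propositions,
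\[
\cK_{r,1}\cdot\cK_{1,s+1}=\cK_{r,1}\cdot(X\cdot\cK_{1,s})=X\cdot(\cK_{r,1}\cdot\cK_{1,s})\supseteq X\cdot\cK_{r,s}\supseteq\cK_{r,s+1}.
\]

By Proposition \ref{prop:row}, its mirror image, and Theorem \ref{thm:free}(1), the modules $\cK_{r,1}$, $\cK_{1,s}$, and $\cK_{r,1}\cdot\cK_{1,s}$ lie in $\cO$, and $W=\cK_{r,1}\boxtimes\cK_{1,s}$ has $d(W)\leq rs$. So $\cY$ induces a map $g:W\to\cF=\cF_{r,s}$ whose image contains $\cK_{r,s}$. Write $\Phi(\cF)_n$ for the degree $n$ part of $\Phi(\cF)$. Lemma \ref{lem:lower} gives
\[
rs\geq d(W)\geq\sum_{n<rs}\dim\Phi(\cF)_n\geq rs.
\]
Thus $\dim\Phi(\cF)_n=1$ for $n<rs$, and $g$ maps $\Phi(W)$ isomorphically onto $\bigoplus_{n<rs}\Phi(\cF)_n$.

Replacing $(r,s)$ by $(r+mp,s+mq)$ does not change $\cF$, so in fact $\dim\Phi(\cF)_n=1$ for all $n$. Hence $\cF$ is generated over $U$ by any vectors $u_n\in\cF(n)\setminus\fn\cF$, one for each $n\geq 0$. These form a $U$-basis, since $\cF$ and $\bigoplus_n U u_n$ (taken as a free module) both have graded dimension $\prod_{n\geq 1}(1-y^n)^{-1}$. We may take $u_0,\ldots,u_{rs-1}$ to be the images of homogeneous $U$-generators of $W$. Then $g$ is an isomorphism onto $\bigoplus_{n<rs}Uu_n$. This image lies in $\cK_{r,s}$ by the definition of $\cK_{r,s}$, and so equals it.
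\end{proof}

In particular, $\cK_{1,1}\cong V$. By Proposition \ref{prop:row}, $\cY$ also induces surjections
\[
\pi_s:X\boxtimes\cK_{1,s}\longrightarrow\cK_{1,s+1}.
\]
By Theorem \ref{thm:free} and Lemma \ref{lem:Nakayama}(2),
\begin{equation}\label{eqn:kernel}
\mathrm{Ker}\,\pi_s\text{ is free of rank }2s-(s+1)=s-1.
\end{equation}

\section{Rigidity of \texorpdfstring{$\cK_{1,2}$}{K12} and \texorpdfstring{$\cK_{2,1}$}{K21}}\label{sec:rigid}

Taking $s=2$ in \eqref{eqn:kernel} and using Lemma \ref{lem:Nakayama}(3), we get an exact sequence of free modules
\begin{equation}\label{eqn:square}
0\longrightarrow V\xrightarrow{\ \iota\ }X\boxtimes X\xrightarrow{\ \pi_2\ }\cK_{1,3}\longrightarrow 0.
\end{equation}
The following argument does not depend on whether this sequence splits, so it covers $q=2$ and $q\geq 3$ together.

\begin{Theorem}\label{thm:rigid}
The modules $\cK_{1,2}$ and $\cK_{2,1}$ are rigid and self-dual, and $\iota$ is a coevaluation for $\cK_{1,2}$.
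\end{Theorem}
\begin{proof}
It suffices to treat $X$. The modules $V$, $X$, and $\cK_{1,3}$ are highest-weight modules, so their endomorphisms are scalars. By \eqref{eqn:not_a_weight}, $0=h_{1,1}$ is not a weight of $\cK_{1,3}$, so $\mathrm{Hom}(V,\cK_{1,3})=0$. Hence $\cR=\cR_{X,X}$ preserves the image of $\iota$. It acts there by a scalar $\beta$, and on the quotient $\cK_{1,3}$ by a scalar $\alpha$. Thus
\begin{equation}\label{eqn:skein}
\cR\circ\iota=\beta\,\iota,\qquad\cR=\alpha\,\Id+\iota\circ\varepsilon
\end{equation}
for some $\varepsilon:X\boxtimes X\to V$. Define scalars $\zeta,\zeta'\in\mathrm{End}\,X$ by
\[
\zeta=(\varepsilon\boxtimes\Id_X)\circ(\Id_X\boxtimes\iota),\qquad\zeta'=(\Id_X\boxtimes\varepsilon)\circ(\iota\boxtimes\Id_X).
\]

Suppose that $\zeta=0$. Naturality of the braiding, the hexagon axiom, and \eqref{eqn:skein} give
\[
\iota\boxtimes\Id_X=(\Id_X\boxtimes\cR)\circ(\cR\boxtimes\Id_X)\circ(\Id_X\boxtimes\iota)=\alpha\beta\,(\Id_X\boxtimes\iota).
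\]
Using this twice, we find $\iota\boxtimes\Id_{X\boxtimes X}=(\alpha\beta)^2(\Id_{X\boxtimes X}\boxtimes\iota)$. Apply $\pi_2$ to the last two factors. Since $\pi_2\circ\iota=0$, the result is
\[
(\iota\boxtimes\Id_{\cK_{1,3}})\circ\pi_2=0.
\]
But $\pi_2$ is surjective, and $\iota\boxtimes\Id_{\cK_{1,3}}$ is injective by Corollary \ref{cor:exact}. This contradiction shows that $\zeta\neq 0$, and in particular $\varepsilon\neq 0$.

Finally, $\zeta\varepsilon$ and $\zeta'\varepsilon$ both equal $(\varepsilon\boxtimes\varepsilon)\circ(\Id_X\boxtimes\iota\boxtimes\Id_X)$, so $\zeta=\zeta'$. Hence $\iota$ and $e=\zeta^{-1}\varepsilon$ satisfy both zig-zag identities.
\end{proof}

\section{Fusion and rigidity for general Kac modules}\label{sec:main}

Here we prove parts (2) and (1) of Theorem \ref{thm:main}. For (2), we state only the results for $X=\cK_{1,2}$; those for $\cK_{2,1}$ are their mirror images.

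\subsection{The exact sequences}

\begin{Theorem}\label{thm:sequences}
For all $r,s\geq 1$, there is an exact sequence
\begin{equation}\label{eqn:sequence}
0\longrightarrow\cK_{r,s-1}\longrightarrow X\boxtimes\cK_{r,s}\longrightarrow\cK_{r,s+1}\longrightarrow 0.
\end{equation}
\end{Theorem}
\begin{proof}
It suffices to treat $r=1$. Indeed, we may then tensor with $\cK_{r,1}$ and apply Corollary \ref{cor:exact} and Theorem \ref{thm:product}. The case $s=1$ is clear, so let $s\geq 2$. Put $W=X\boxtimes\cK_{1,s}$ and $N=\mathrm{Ker}\,\pi_s$, and define
\[
\kappa=(\Id_X\boxtimes\pi_{s-1})\circ(\iota\boxtimes\Id):\cK_{1,s-1}\longrightarrow W.
\]
By the zig-zag identity, $\pi_{s-1}=(e\boxtimes\Id)\circ(\Id_X\boxtimes\kappa)$. So $\cY(v_{1,2},z)u=0$ for all $u\in\mathrm{Ker}\,\kappa$, and $\kappa$ is injective by \eqref{eqn:vertex}. Its image $K$ is generated in weight $h_{1,s-1}$, so $K\subseteq N$ by \eqref{eqn:not_a_weight}. We must show that $K=N$.

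By Lemma \ref{lem:indicial}(2), $W$ is generated over $U(\Vir_-)$ by vectors $w_\pm$ of weights $h_{1,s\pm 1}$. By \eqref{eqn:not_a_weight}, $w_-$ spans its weight space, so $w_-\in K$. Thus $W/K$ is generated over $U(\Vir_-)$ by $w_+$, and its weight spaces are no larger than those of $\cF_{1,s+1}$. The surjection $W/K\to\cK_{1,s+1}$ is therefore bijective in degrees at most $s$. This means that every weight of $N/K$ is at least $h_{1,s+1}+s+1$, which exceeds $h_{1,s-1}+s$ by \eqref{eqn:weights}.

On the other hand, $\Phi(K)$ has dimension $s-1$ and lies in weights at most $h_{1,s-1}+s-2$, by Theorem \ref{thm:product}. Since $K$ and $N$ agree in that range of weights, $\Phi(K)\to\Phi(N)$ is injective. It is then bijective by \eqref{eqn:kernel}, and $K=N$ by Lemma \ref{lem:Nakayama}(1).
\end{proof}

The monodromy argument in the next proof is that of \cite{MS}.

\begin{Theorem}\label{thm:log}
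If $q\nmid s$, then \eqref{eqn:sequence} splits. If $q\mid s$, then $X\boxtimes\cK_{r,s}$ is logarithmic and \eqref{eqn:sequence} does not split.
\end{Theorem}
\begin{proof}
By \eqref{eqn:weights}, $h_{r,s+1}-h_{r,s-1}=ps/q-r$. If $q\nmid s$, this is not an integer, and decomposing by weights modulo $\ZZ$ splits the sequence.

Let $q\mid s$, write $K=\cK_{r,s}$, and suppose $L_0$ is diagonalizable on $X\boxtimes K$. All weights of this module lie in $h_{r,s+1}+\ZZ$. So by \eqref{eqn:balancing}, the monodromy $\cR_{K,X}\circ\cR_{X,K}$ is the scalar $\mu=e^{2\pi i(h_{r,s+1}-h_{r,s}-h_{1,2})}$. By \eqref{eqn:exponents},
\[
\mu^2=e^{2\pi i(s-1)/t}=e^{-2\pi ip/q}\neq 1.
\]
The hexagon axioms show that the monodromy of $X\boxtimes X$ with $K$ is the scalar $\mu^2$, while the monodromy of $V$ with $K$ is the identity. Naturality then forces $\iota\boxtimes\Id_K=0$, contradicting Corollary \ref{cor:exact}. So $X\boxtimes K$ is logarithmic. Since $L_0$ is diagonalizable on Kac modules, the sequence cannot split.
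\end{proof}

\subsection{Rigidity for \texorpdfstring{$r\leq p$ and $s\leq q$}{small r and s}}

\begin{Theorem}\label{thm:Krs_rigid}
If $1\leq r\leq p$ and $1\leq s\leq q$, then $\cK_{r,s}$ is rigid and self-dual.
\end{Theorem}
\begin{proof}
In a braided abelian tensor category, tensor products and direct summands of rigid objects are rigid, and tensor products of self-dual objects are self-dual. The claim holds for $\cK_{1,1}$ and $\cK_{1,2}$. Suppose it holds for $\cK_{1,s-1}$ and $\cK_{1,s}$, where $2\leq s<q$. By Theorem \ref{thm:log},
\[
\cK_{1,s-1}\oplus\cK_{1,s+1}\cong X\boxtimes\cK_{1,s},
\]
which is rigid and self-dual. So $\cK_{1,s+1}$ is rigid. Taking duals and cancelling $\cK_{1,s-1}$ by the Krull--Schmidt theorem shows that it is self-dual. This proves the claim for $\cK_{1,s}$ with $s\leq q$, and by symmetry for $\cK_{r,1}$ with $r\leq p$. Theorem \ref{thm:product} gives the general case.
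\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have proved all of Theorem \ref{thm:main}. We have not revisited the further results of \cite{MS} that lie outside it, namely the examples of non-rigid modules and the fusion of $\cK_{1,2}$ with simple modules.

Theorem \ref{thm:product} also recovers the graded dimension $(1-y^{rs})\prod_{n\geq 1}(1-y^n)^{-1}$ of $\cK_{r,s}$, which is usually read off from the structure theory of \cite{FF}. The proof of Theorem \ref{thm:free} uses no property of $c$, so that theorem holds at every central charge. It would be interesting to know whether counting ranks can similarly replace submodule diagrams for Kac modules of the $N=1$ super Virasoro algebra, or for principal $W$-algebras of higher rank.

\end{document}
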